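\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\sig}{\operatorname{sig}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}

\title[Null knots in embeddings of complete graphs]{Every embedding of a large complete graph contains a null knot, and some embedding contains no other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A large graph cannot be embedded in $S^3$ without creating knots, but it is hard to say which knots it must create. Conway and Gordon \cite{CG} found a knot with odd second Conway coefficient $a_2$ in every embedding of $K_7$, and Flapan \cite{Fl} showed that larger complete graphs force $|a_2|$ to be large. Negami \cite{Ne} proved that any given knot occurs in every straight-edge embedding of a sufficiently large complete graph. For arbitrary embeddings no single knot type is forced. Neither is the family of all satellite knots, since Flapan and Howards \cite{FH} embedded every graph so that its non-trivial knots are all hyperbolic. On the other hand, congruences can be forced. Fleming \cite{Fm} and Tuffley \cite{Tu} found links whose linking numbers are non-zero multiples of any given $m$, and Tuffley asked whether the same can be done for $a_2$.

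This suggests looking for a version of Negami's theorem which holds for all embeddings, but only up to congruence. Call two links \emph{$(k,m)$-congruent} if all of their integer-valued Vassiliev invariants of order at most $k$ agree modulo $m$. Call a family of links \emph{intrinsic} if some graph contains a member of the family in each of its embeddings. Which congruence conditions are intrinsic? We answer this completely when every prime factor of $m$ is greater than $k+1$. For each number of components there is then a distinguished congruence class, whose members we call \emph{null}. We prove that every embedding of a sufficiently large complete graph contains a null link. We also prove that every graph has an embedding in which all knots and links are null and all knots are hyperbolic (Theorem \ref{T:main}). Thus a congruence condition is intrinsic if and only if the null class satisfies it.

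For $k\geq2$ the unknot is not null. Modulo $m$ and through degree $k$, the Alexander and Jones polynomials of a null knot are
$$\Delta(e^x)\equiv\frac{\sinh(x/2)}{x/2},\qquad V(e^x)\equiv\frac1{\cosh(x/2)}.$$
In particular, if $m$ is prime to $6$, then the condition $a_2\equiv r \pmod m$ is intrinsic if and only if $24r\equiv1\pmod m$. So Tuffley's question has a negative answer whenever $m$ has a prime factor greater than $3$. Small odd primes behave quite differently. If $m$ has an odd prime factor $p\leq k$, then no congruence class of knots at all is intrinsic (Theorem \ref{T:none}). Together, the two theorems determine the intrinsic classes of knots for every odd $m$ whose least prime factor is not $k+1$. We do not settle that case, and we do not study the prime $2$.

Our search for a null link starts, like Negami's argument, from Ramsey's theorem. The main step is a way of permuting many parallel paths whose effect on any $k+1$ of them cancels when the paths are closed up. The embeddings containing only null links come from fixed points of the Galois action on braids, which is due to Drinfeld \cite{Dr} and Ihara \cite{Ih}. Furusho \cite{Fu} extended this action to knots, and found an infinite linear combination of knots whose Kontsevich invariant is $1$. Null knots are approximations to it modulo $m$. The weights of the Galois action were applied to finite type invariants by Boavida de Brito and Horel \cite{BH}.

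\medskip

Graphs are finite and simple, links are ordered and oriented, and a knot is a link with one component. We fix $k\geq 1$ and an odd number $m>1$, and write $\mathbb Z_{(m)}$ for the ring of fractions whose denominators are prime to $m$. We begin by recalling the Kontsevich invariant; see \cite{CDM, LM, Oh}.

For an oriented $1$-manifold $X$, let $\A(X)$ be the rational vector space of chord diagrams on $X$, modulo the four-term and framing independence relations and modulo all diagrams of degree greater than $k$. Let $Z$ be the Kontsevich invariant of links and bracketed tangles, constructed as in \cite{LM} from a rational associator $\Phi$. A crossing contributes the exponential of $\pm\frac12$ times a chord, and a change of bracketing contributes a cabled copy of $\Phi^{\pm1}$. A maximum contributes $\nu=Z(\text{unknot})$, and a minimum contributes $1$. The invariant commutes with deleting and reversing components. A subscript $d$ will denote the part of degree $d$. Every rational Vassiliev invariant $v$ of order at most $k$ equals $w_v\circ Z$ for a unique linear functional $w_v$.

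\begin{definition}
A link $L$ is {\bf null} if $v(L)-w_v(1)\in m\mathbb Z_{(m)}$ for every integer-valued Vassiliev invariant $v$ of order at most $k$. Here $1$ is the diagram with no chords.
\end{definition}

If there are any null links with $\ell$ components, they form one $(k,m)$-congruence class. To see what the definition says about the familiar invariants, let $P_K(a,z)$ be the HOMFLY polynomial, with skein relation $aP_+-a^{-1}P_-=zP_0$. Let $\varphi_N:\A(S^1)\to\mathbb Q[N]$ be the deframed weight system of the standard representation of $\mathfrak{gl}_N$, divided by $N$. By \cite{LM2}, through degree $k$ we have
\begin{equation}\label{E:homfly}
\sum_d\varphi_N(Z(K)_d)\,x^d=\frac{\sinh(Nx/2)}{N\sinh(x/2)}\,P_K\bigl(e^{Nx/2},2\sinh(x/2)\bigr).
\end{equation}
Setting $N=0$ and $N=2$ gives the congruences for $\Delta$ and $V$ stated above. In particular $w_{a_2}(1)=\frac1{24}$.

Choose an integer $D>0$ such that the degree $d$ parts of $\Phi^{\pm1}$, of $\nu$, and of the crossings are $D^{-d}$ times integer combinations of chord diagrams, for all $d\leq k$. Let $\Lambda\subseteq\A(X)$ be the $\mathbb Z_{(m)}$-span of the chord diagrams, where a diagram of degree $d$ is multiplied by $D^{-d}$. Then $Z$ takes its values in $\Lambda$. These lattices are preserved by products and by deleting, reversing, or joining strands. Throughout, $M$ denotes a power of $m$, and $\equiv$ between combinations of diagrams denotes congruence modulo $M\Lambda$. Note that $\Lambda/M\Lambda$ is finite. The integer-valued invariants of order at most $k$ of $\ell$-component links form a finitely generated group. Hence
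\begin{equation}\label{E:null}
\text{if $M$ is large enough, given $k$, $m$, $\ell$, then $Z(L)\equiv1$ implies that $L$ is null.}
\end{equation}

Suppose that $X$ is a union of intervals, which we call strands, and that $\zeta\in\A(X)$. For a set $A$ of strands, let $\zeta|_A$ be the result of deleting the other strands, and put
$$\zeta^\circ(A)=\sum_{C\subseteq A}(-1)^{|A-C|}\zeta|_C.$$
This is the sum of those terms of $\zeta$ whose chords touch exactly the strands in $A$. Thus $\zeta=\sum_A\zeta^\circ(A)$, and $\zeta^\circ(A)=0$ when $|A|>2k$. Recall that the values of $Z$ are group-like, and that deleting, reversing, and joining strands preserve this property. The logarithm of a group-like element is a combination of connected Jacobi diagrams.

\begin{lemma}\label{L:local}
Suppose that $m$ is prime to $k!$, and let $\zeta,\zeta'\in\Lambda$ be group-like. If $\zeta|_A\equiv\zeta'|_A$ whenever $|A|\leq k+1$, then $\zeta\equiv\zeta'$.
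\end{lemma}

\begin{proof}
Through degree $k$, the logarithm and the exponential have coefficients in $\mathbb Z_{(m)}$, so they preserve congruences. They also commute with deleting strands. Hence $(\log\zeta)^\circ(A)\equiv(\log\zeta')^\circ(A)$ when $|A|\leq k+1$. For larger $A$ both sides vanish, because a connected Jacobi diagram of degree $d$ has at most $d+1$ legs. Now sum over $A$ and exponentiate.
\end{proof}

Next we construct the cycles which will form a null link. The construction is purely combinatorial and makes no reference to an embedding. Fix $\ell$ and $M$, put $q=M\cdot(2k)!$, and call the numbers $1,\dots,\ell q$ \emph{labels}.

\begin{definition}
A {\bf layered graph} on a set $A$ of labels consists of a sequence $O_0,\dots,O_r$ of linear orders on $A$, together with a set of edges. Its vertices are the pairs $(t,a)$ with $0\leq t\leq r$ and $a\in A$, ordered first by $t$ and then by $O_t$. Those with a given $t$ form a {\bf level}. Each edge runs from some $(t-1,a)$ to $(t,a)$, in which case it has label $a$ and lies in {\bf layer} $t$. The first level may be {\bf marked} as initial, and the last may be marked as final. The graph is {\bf full} if all possible edges are present, and {\bf constant} if it is full and all of the $O_t$ are equal.
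\end{definition}

A set $S$ of edges of a layered graph falls into maximal runs of consecutive non-empty layers. We call each run a \emph{piece}. A piece remembers its division into layers, its labels, the order of the vertices which its edges meet, and any marks on its levels. It forgets all other vertices, and it forgets where it starts. The \emph{type} of $S$ is the word formed by its pieces in order.

Let $F$ be the free associative $\mathbb Z/M$-algebra on the set of pieces, modulo all words with more than $2k$ edges or more than $k+1$ distinct labels. This is a finite ring. Its elements with constant term $1$ form a nilpotent group, whose order is divisible only by primes dividing $m$. Let $e$ be the exponent of this group. We define the \emph{signature} of a layered graph $X$ to be
$$\sig(X)=\sum_{S}\operatorname{type}(S)\in F,$$
where $S$ runs over all sets of edges of $X$.

Let $X\sqcup Y$ denote $X$ followed by an empty layer and then by $Y$. Then $\sig(X\sqcup Y)=\sig(X)\sig(Y)$. Since $F$ is finite, it follows that the signatures of the unmarked layered graphs on $A$ form a group $\Pi_A$. Let $\rho_A$ be the ring endomorphism of $F$ which kills every word having a label outside $A$ and fixes all other words. Then $\rho_A\sig(X)=\sig(X|_A)$, where $X|_A$ is obtained by forgetting the other labels. An element of $F$ is determined by its images under the $\rho_A$ with $|A|\leq k+1$. We omit the subscript $A$ when it is the set of all labels. Note that $\Pi_A\subseteq\Pi$.

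Signatures do not multiply when two graphs are glued along a common level, but there is a substitute if the graphs have a long overlap. We write gluing as juxtaposition, and put $h=4k^2$.

\begin{lemma}\label{L:overlap}
If $I$ has $h$ layers, then $\sig(XIY)=\sig(XI)\sig(I)^{-1}\sig(IY)$.
\end{lemma}

\begin{proof}
For any layered graph, let $s_t$ be the sum of the types of the sets of edges in its first $t$ layers, with $s_t=1$ for $t\leq0$. Put $g_t=s_{t-1}^{-1}s_t$. Let $E_{t,j}$ be the sum of the pieces which occupy exactly the layers $t-j+1,\dots,t$. Sorting sets of edges by their last piece gives $s_t=s_{t-1}+\sum_{j=1}^{2k}s_{t-j-1}E_{t,j}$. Hence
$$g_t=1+\sum_{j=1}^{2k}(g_{t-j}\cdots g_{t-1})^{-1}E_{t,j}.$$
Every piece has an edge. So by induction on $d$, the terms of $g_t$ with at most $d$ edges depend only on the layers $t-2kd+1,\dots,t$ and the levels which bound them. Thus $g_t$ depends only on the $h$ layers ending at $t$. The factors $g_t$ belonging to the layers of $Y$ are therefore the same in $XIY$ as in $IY$. That is, $\sig(XI)^{-1}\sig(XIY)=\sig(I)^{-1}\sig(IY)$.
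\end{proof}

For an order $O$, let $I_O$ be the unmarked constant graph with order $O$ and $h$ layers, and put $\kappa_O=\sig(I_O)$.

\begin{definition}
Let $O$ and $O'$ be orders on $A$. A {\bf switch} from $O$ to $O'$ is a full unmarked layered graph $W$ on $A$ which begins with $I_O$, ends with $I_{O'}$, and has a number of layers congruent to $h$ modulo $e$. Its {\bf value} is $s(W)=\sig(W)\kappa_{O'}^{-1}$, and $\W_A(O,O')$ is the set of all such values. An element $u\in\Pi_A$ is {\bf Brunnian} if $\rho_Cu=1$ for every proper subset $C$ of $A$.
\end{definition}

We compose switches by identifying the last copy of $I_{O'}$ in one with the first copy of $I_{O'}$ in the next. By Lemma \ref{L:overlap}, their values multiply. Hence $\W_A(O,O)$ is a group, and the inverse of an element of $\W_A(O,O')$ lies in $\W_A(O',O)$. A constant switch has value $1$, since its factors $g_t$ with $t>h$ are all equal and their number is divisible by $e$.

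\begin{lemma}\label{L:lift}
Let $O$ be an order on all of the labels, and let $o$ be its restriction to a non-empty set $A$ with $|A|\leq k+1$. If $u\in\W_A(o,o)$ is Brunnian, then there is a $\tilde u\in\W(O,O)$ such that $\rho_A\tilde u=u$, and $\rho_C\tilde u=1$ for every $C$ which does not contain $A$.
\end{lemma}

\begin{proof}
Let $W$ be a switch with value $u$. Extend it to a switch $\widetilde W$ on all of the labels, by placing the remaining labels after those of $A$ in the same order in every level. Then $\widetilde W$ runs from some order $O_1$ to itself. We claim that $\rho_Cs(\widetilde W)=1$ if $C$ does not contain $A$. Put $C'=C\cap A$. If $C'$ is empty, then $\widetilde W|_C$ is constant and the claim holds. Otherwise, fix a label $a\in C'$.

To a set $S$ of edges of $\widetilde W|_C$ we associate a set $S^*$ of edges of $W|_{C'}$. It consists of the edges of $S$ with labels in $C'$, together with the edge labelled $a$ in each layer where $S$ has edges but none with a label in $C'$. Thus $S^*$ occupies the same layers as $S$, and $|S^*|\leq|S|$. The sets $S$ with a given $S^*$ are obtained by making a choice in each occupied layer. We may add any edges with labels in $C-A$. If the only edge in the layer is labelled $a$, we may instead replace it by a non-empty set of such edges. The sum of the resulting types depends only on the type of $S^*$. So $\sig(\widetilde W|_C)$ is determined by $\sig(W|_{C'})$. Since $u$ is Brunnian, $W|_{C'}$ has the signature of a constant switch. Hence so does $\widetilde W|_C$, which proves the claim.

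Finally, take a switch from $O$ to $O_1$ which uses only these two orders, and let $g$ be its value. Its restriction to $A$ is constant, so $\rho_Ag=1$. Thus $\tilde u=g\,s(\widetilde W)g^{-1}$ is as required.
\end{proof}

We shall use Glauberman's Lemma \cite[Lemma 3.24]{Is} twice. It concerns a finite group $\Sigma$ acting by automorphisms on a finite solvable group $\Gamma$ of coprime order. Suppose that both groups act on a non-empty set, with $\Gamma$ transitive and $\sigma(g\beta)=\sigma(g)\sigma(\beta)$ for $\sigma\in\Sigma$ and $g\in\Gamma$. Then $\Sigma$ has a fixed point in the set.

\begin{prop}\label{P:switch}
Suppose that $m$ is prime to $(k+1)!$. Then we can assign an element $b(O)\in\Pi$ to each order $O$ on the set of all labels, in such a way that the following hold.
\begin{enumerate}
\item[(i)] For all $O$ and $O'$, we have $b(O)^{-1}b(O')\in\W(O,O')$.
\item[(ii)] If $|A|\leq k+1$ and $\theta:A\to A'$ is a bijection carrying $O|_A$ to $O'|_{A'}$, then relabelling by $\theta$ carries $\rho_Ab(O)$ to $\rho_{A'}b(O')$.
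\end{enumerate}
\end{prop}

\begin{proof}
Fix an order $O^*$, and start with arbitrary elements $b(O)\in\W(O^*,O)$. Then (i) holds, and (ii) holds for the empty set. Let $1\leq j\leq k+1$. We assume (i), and (ii) for $|A|<j$, and we alter $b$ so that (ii) also holds for $|A|=j$. For $|C|<j$, we may write $\rho_Cb(O)=b_C(O|_C)$.

Let $|A|=j$. Consider the set $\mathcal B$ of functions $\beta$ from the orders on $A$ to $\Pi_A$ such that, for all $o$ and $o'$ and all proper subsets $C$ of $A$,
$$\beta(o)^{-1}\beta(o')\in\W_A(o,o')\quad\text{and}\quad\rho_C\beta(o)=b_C(o|_C).$$
This set is non-empty, since we can extend each $o$ to some $O$ and put $\beta(o)=\rho_Ab(O)$. Let $\Gamma$ be the group of tuples consisting of a Brunnian $g\in\Pi_A$ and a Brunnian $u_o\in\W_A(o,o)$ for each $o$. It acts on $\mathcal B$ by replacing $\beta(o)$ with $g\beta(o)u_o^{-1}$. This action is transitive. To carry $\beta$ to $\beta'$, put $o^*=O^*|_A$ and take
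$$g=\beta'(o^*)\beta(o^*)^{-1},\qquad u_o=\bigl(\beta'(o)^{-1}\beta'(o^*)\bigr)\bigl(\beta(o^*)^{-1}\beta(o)\bigr).$$
The symmetric group of $A$ acts on $\Gamma$ by relabelling, and by the inductive hypothesis it acts compatibly on $\mathcal B$. Its order $j!$ is prime to that of the nilpotent group $\Gamma$. So Glauberman's Lemma provides a fixed point $\beta_A$. We transport it to a function $\beta_{A'}$ for every $A'$ of size $j$. Since $\beta_A$ is fixed, the result does not depend on the bijection used.

It remains to arrange that $\rho_Ab(O)=\beta_A(O|_A)$ for all $O$ and all $A$ of size $j$. We treat these sets one at a time. First multiply every $b(O)$ on the left by the Brunnian element $\beta_A(o^*)\bigl(\rho_Ab(O^*)\bigr)^{-1}$ of $\Pi_A$. This gives the required equation for $O^*$. For any other $O$, with $o=O|_A$, the element
$$u=\bigl(\rho_Ab(O)\bigr)^{-1}\beta_A(o)=\rho_A\bigl(b(O)^{-1}b(O^*)\bigr)\,\beta_A(o^*)^{-1}\beta_A(o)$$
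is now a Brunnian element of $\W_A(o,o)$. Multiply $b(O)$ on the right by the $\tilde u$ of Lemma \ref{L:lift}. Both kinds of multiplication preserve (i). Neither changes $\rho_Cb(O)$ when $C$ does not contain $A$, so our earlier work is not disturbed.
\end{proof}

\begin{prop}\label{P:ramsey}
Suppose that $m$ is prime to $(k+1)!$. If $n$ is large enough, then every embedding of $K_n$ contains an $\ell$-component link $L$ with $Z(L)\equiv1$.
\end{prop}

\begin{proof}
Divide the labels into $\ell$ blocks of $q$ consecutive numbers. Let $\pi$ send each label to the next one in its block, and the last to the first. Let $O$ be the usual order, and let $O'$ be the order in which the label $a$ has position $\pi(a)$. By Proposition \ref{P:switch}, there is a switch $W$ from $O$ to $O'$ with value $b(O)^{-1}b(O')$. Add one constant layer at each end of $W$, mark the two outer levels, and call the result $Y$. Let $J_O^-$ and $J_O^+$ be the constant graphs with order $O$ and $h+1$ layers whose first and last levels, respectively, are marked. By Lemma \ref{L:overlap},
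$$\sig(Y)=\sig(J^-_O)\,\kappa_O^{-1}\,b(O)^{-1}\cdot b(O')\,\sig(J^+_{O'}).$$

Every element of $\Pi$ is a signature. So there are layered graphs $X^-$ beginning with $J^-_O$, and $X^+$ ending with $J^+_O$, such that
\begin{equation}\label{E:halves}
\sig(X^-)=\sig(J_O^-)\kappa_O^{-1}b(O)^{-1},\qquad \sig(X^+)=b(O)\sig(J_O^+).
\end{equation}
Relabelling by $\pi^{-1}$ carries $O$ to $O'$, and hence carries $b(O)$ to $b(O')$ by (ii). Therefore the graph $X=X^-\sqcup\pi^{-1}(X^+)$ has the same signature as $Y$. To each of $X$ and $Y$, add a \emph{return edge} $r_i$ from the $i$-th vertex of the last level to the $i$-th vertex of the first, for $1\leq i\leq \ell q$. This turns $Y$ into a union of $\ell$ disjoint cycles. It need not do so for $X$, which we use only for computation.

Now consider an embedding of $K_n$, with its vertices linearly ordered. After an isotopy, all vertices lie below a tangle $T$ which has one arc for each edge and all endpoints at the bottom. Bracket the endpoints so that those leading to each vertex form a bracketed group. Put $\zeta=Z(T)$, a group-like element of $\Lambda$ with one strand for each edge. For a link $L$ in the embedding, $Z(L)$ is obtained from $\zeta$ by deleting the unused strands, and orienting and joining the others. Indeed, after the deletion each vertex of $L$ is a minimum whose two ends are bracketed together, so it contributes $1$.

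Since $\Lambda/M\Lambda$ is finite, Ramsey's theorem applies. If $n$ is large, it gives a set $H$ of vertices, of any prescribed size, with the following property. For any set $S$ of at most $2k$ directed edges with vertices in $H$, the class of $\zeta|_S$ modulo $M\Lambda$ depends only on the isomorphism type of $S$ as a directed graph with ordered vertices. The same is then true of $\zeta^\circ(S)$. We take $H$ large enough to hold order-preserving copies of $X$ and $Y$. Let $L$ be the link formed by $Y$ and its return edges.

Form an element $\zeta_Y$ with $\ell q$ strands from $\zeta$ as follows. Strand $a$ consists of the edges of $Y$ labelled $a$, joined in the order of their layers, followed by $r_{\pi(a)}$. All other edges are deleted. Define $\zeta_X$ in the same way. This makes sense even though consecutive edges of $X$ need not meet, because joining strands is a formal operation on diagrams. Both elements are group-like.

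Let $|A|\leq k+1$. Then $\zeta_Y|_A$ is obtained by joining strands in the sum of the terms $\zeta^\circ(S\cup R)$ with $|S\cup R|\leq2k$. Here $S$ is a set of edges of $Y|_A$, and $R\subseteq\{r_{\pi(a)}:a\in A\}$. Because types record the marks, the ordered labelled graph $S\cup R$ is determined by $R$ and the type of $S$. Thus, modulo $M\Lambda$, the element $\zeta_Y|_A$ is a function of $\rho_A\sig(Y)$. The element $\zeta_X|_A$ is the same function of $\rho_A\sig(X)$. It follows from Lemma \ref{L:local} that $\zeta_Y\equiv\zeta_X$.

We obtain $Z(L)$ by closing up $\zeta_Y$, joining the end of each strand $a$ to the beginning of strand $\pi(a)$. When we close up $\zeta_X$ in this way, the edges occur around each circle in the order
$$\dots,\ X^-_a,\ X^+_{\pi(a)},\ r_{\pi(a)},\ X^-_{\pi(a)},\ \dots,$$
where $X_i^\pm$ denotes the edges which have label $i$ in $X^\pm$. So we may cut the circles at different points. Let $\eta$ be the group-like element whose $i$-th strand consists of $X_i^+$, $r_i$, and $X_i^-$, in this order. Then $Z(L)$ is congruent to the closure of $\eta$.

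For $|A|\leq k+1$, the argument used for $\zeta_Y$ expresses $\eta|_A$, modulo $M\Lambda$, as a function of $\rho_A\sig(X^-)$ and $\rho_A\sig(X^+)$. The marked levels of $X^-$ and $X^+$ both carry the usual order, so this function commutes with order-preserving relabelling. By (\ref{E:halves}) and (ii), an order-preserving bijection $A\to A'$ carries $\rho_A\sig(X^\pm)$ to $\rho_{A'}\sig(X^\pm)$. Hence it identifies $\eta|_A$ with $\eta|_{A'}$ modulo $M\Lambda$. By Lemma \ref{L:local}, the same holds for sets $A$ and $A'$ of any equal size.

Consequently, modulo $M\Lambda$, the closure of $\eta^\circ(A)$ depends only on the numbers $j_1,\dots,j_\ell$ of elements of $A$ in the various blocks. Calling it $\eta_{j_1,\dots,j_\ell}\in\Lambda$, we have
$$Z(L)\equiv\sum_{j_1+\dots+j_\ell\leq2k}\binom q{j_1}\cdots\binom q{j_\ell}\,\eta_{j_1,\dots,j_\ell}.$$
For $1\leq j\leq2k$, the number $\binom qj=\frac qj\binom{q-1}{j-1}$ is divisible by $M$. Only the term $\eta_{0,\dots,0}=1$ survives.
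\end{proof}

\bigskip

We turn to the construction of embeddings. Let $G$ be a graph with at least one edge, and ignore its isolated vertices. Put $\mu=M\cdot k!$, and subdivide each edge of $G$ into $2\mu$ edges. Call the vertices along it alternately lower and upper, with the original vertices lower. List the new edges along a bottom line, bracketed so that those at each lower vertex form a bracketed group. List them along a top line in the same way, using the upper vertices. Any braid $\beta$ which matches the two lists gives an embedding $f_\beta$ of $G$, obtained by coning off each group. These braids form a coset $\beta_0\,\mathrm{PB}$ of a pure braid group $\mathrm{PB}$.

For a union $L$ of disjoint oriented cycles of $G$, let $\cl_L$ be the operation on diagrams which deletes the strands outside $L$, and orients and joins the others. Then $Z(f_\beta(L))$ is $\cl_LZ(\beta)$ with one copy of $\nu$ inserted for each maximum. The number of maxima on each component is a multiple of $\mu$, and $\nu^\mu=\sum_{j\leq k}\binom\mu j(\nu-1)^j\equiv1$. Hence
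\begin{equation}\label{E:plat}
Z(f_\beta(L))\equiv\cl_LZ(\beta).
\end{equation}

Let $p$ be a prime factor of $m$. Let $\widehat{\mathrm{PB}}$ be the pro-$p$ completion of $\mathrm{PB}$, and put $\Omega_p=\beta_0\widehat{\mathrm{PB}}$. The image of $\mathrm{PB}$ in each $\Lambda/p^r\Lambda$ is a finite $p$-group. So $Z$ extends continuously to $\widehat{\mathrm{PB}}$ and to $\Omega_p$, with coefficients in $\mathbb Q_p$.

Let $\chi:\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathbb Z_p^\times$ be the cyclotomic character, which is onto. We use the following facts about the action of the Galois group, through the Grothendieck--Teichm\"uller group, on bracketed braids and on associators. They are due to Drinfeld \cite[\S\S4--5]{Dr} and Ihara \cite{Ih}; see also \cite{BN} and \cite[\S1]{Fu}. The Galois group acts continuously on $\Omega_p$, and by automorphisms on $\widehat{\mathrm{PB}}$, with $\sigma(\beta\delta)=\sigma(\beta)\sigma(\delta)$. It acts on the abelianization of $\widehat{\mathrm{PB}}$ by $\chi$. For each $\sigma$ there is an associator over $\mathbb Q_p$ whose invariant $Z'$ satisfies $Z(\sigma\beta)_d=\chi(\sigma)^dZ'(\beta)_d$ for all $\beta$ and $d$.

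Le and Murakami \cite{LM} proved that the value of a closed diagram does not depend on the associator. Thus $\cl_LZ'=\cl_LZ$ on braids, and by continuity on $\Omega_p$. It follows that
\begin{equation}\label{E:weight}
\cl_LZ(\sigma\beta)_d=\chi(\sigma)^d\,\cl_LZ(\beta)_d.
\end{equation}

\begin{prop}\label{P:galois}
There is a $\beta_p\in\Omega_p$ such that $\cl_LZ(\beta_p)_d=0$ for every $L$ and every $d$ not divisible by $p-1$. If $k\geq p-1$, there is also a $\mathbb Z_p$-combination $y$ of tree diagrams of degree $p-1$ on the strands of the braid, such that $\cl_Ly=p\,\cl_LZ(\beta_p)_{p-1}$ for every $L$.
\end{prop}

\begin{proof}
Choose $\sigma$ such that $\chi(\sigma)$ is a topological generator of $\mathbb Z_p^\times$. Let $\tau$ be the prime-to-$p$ component of $\sigma$ in the procyclic group which it generates. Then $\omega=\chi(\tau)$ is a primitive $(p-1)$-st root of unity. For every open characteristic subgroup $U$ of $\widehat{\mathrm{PB}}$, the element $\tau$ acts on $\Omega_p/U$ and on the $p$-group $\widehat{\mathrm{PB}}/U$ with order prime to $p$. By Glauberman's Lemma it has a fixed point in $\Omega_p/U$, and by compactness it has a fixed point $\beta_p\in\Omega_p$. Applying (\ref{E:weight}) to $\tau$ gives $(\omega^d-1)\cl_LZ(\beta_p)_d=0$, which proves the first assertion.

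Write $\sigma\beta_p=\beta_p\delta$. Since $\sigma$ and $\tau$ commute, $\tau$ fixes $\delta$. Now $\tau$ acts by $\omega^d$ on the $d$-th quotient of the closed lower central series of $\widehat{\mathrm{PB}}$, and $\omega^d-1$ is a unit for $0<d<p-1$. So $\delta$ lies in the $(p-1)$-st term of this series. Hence $Z(\delta)=1+y'+\cdots$, where $y'$ is a $\mathbb Z_p$-combination of iterated commutators of $p-1$ chords and the omitted terms have higher degree. By the STU relation, such a commutator is an integer combination of trees. Since $Z(\sigma\beta_p)=Z(\beta_p)Z(\delta)$, equation (\ref{E:weight}) gives
$$\cl_Ly'=\bigl(\chi(\sigma)^{p-1}-1\bigr)\cl_LZ(\beta_p)_{p-1}.$$
The factor on the right is $p$ times a unit. We obtain $y$ by dividing $y'$ by this unit.
\end{proof}

\begin{thm}\label{T:main}
Suppose that every prime factor of $m$ is greater than $k+1$.
\begin{enumerate}
\item[(a)] For every $\ell$ there is an $n$ such that every embedding of $K_n$ in $S^3$ contains a null link with $\ell$ components.
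\item[(b)] Every graph has an embedding in $S^3$ in which every knot and every link is null, and every knot is hyperbolic.
\end{enumerate}
Hence a union of $(k,m)$-congruence classes is intrinsic if and only if it contains a null link.
\end{thm}

\begin{proof}
Part (a) follows from Proposition \ref{P:ramsey} and (\ref{E:null}).

For (b), let $G$ be a graph. Choose $M$ so that (\ref{E:null}) holds for every $\ell$ up to the number of vertices of $G$. For each prime $p$ dividing $m$ we have $k<p-1$, so Proposition \ref{P:galois} gives $\cl_LZ(\beta_p)=1$ for every $L$. The group $\mathrm{PB}$ is dense in the product of its pro-$p$ completions for distinct primes. So there is an ordinary braid $\beta$ close to all of the $\beta_p$ at once. For such a braid, $\cl_LZ(\beta)\equiv1$ for every $L$. By (\ref{E:plat}) and (\ref{E:null}), every link in $f_\beta$ is null.

We now make the knots hyperbolic, altering one cycle at a time by Brunnian moves in the manner of Taniyama and Yasuhara \cite{TY}. Let $d$ exceed both $k$ and the number of vertices of $G$, and let $K$ be the knot formed by a cycle $\gamma$. By Stanford \cite{St}, infinitely many prime alternating knots have the same Vassiliev invariants of order less than $d$ as $K$, with any coefficients. They share the value of $a_2$, so only finitely many are $(2,j)$ torus knots. By Menasco \cite{Me}, the others are hyperbolic. By Habiro \cite{Ha}, we can change $K$ into one of them by a sequence of surgeries on simple tree claspers with $d+1$ leaves.

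Before each surgery, slide the leaves along $\gamma$ until every edge of $\gamma$ meets one of them. Then make the clasper disjoint from the rest of the graph by general position. Surgery on a tree clasper does not change a link which misses one of its leaves, and in any case preserves invariants of order less than $d$ \cite{Ha}. Every other cycle omits an edge of $\gamma$, so its knot type is unchanged. Moreover all links remain null. Repeating this for each cycle proves (b).
\end{proof}

\begin{thm}\label{T:none}
For every odd prime $p$ there is an integer-valued Vassiliev knot invariant $v$ of order at most $p$ with the following property. Every graph has an embedding in which $v(K)$ is divisible by $p$ for every knot $K$, and another embedding in which $v(K)$ is divisible by $p$ for no knot $K$. Hence if $m$ has an odd prime factor $p\leq k$, then no $(k,m)$-congruence class of knots is intrinsic.
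\end{thm}

\begin{proof}
We work with $k=m=p$. Expand $P_K(a,z)=\sum c_{ij}(K)(a-1)^iz^j$. Each $c_{ij}$ is integer-valued, and by (\ref{E:homfly}) it has order at most $i+j$. Let $v=c_{1,p-1}$. Taking the mirror image of a knot replaces $a$ by $a^{-1}$, so it changes the sign of $v$. It also multiplies $Z_d$ by $(-1)^d$. Therefore $w_v$ vanishes in all even degrees. Comparing terms of degree $p$ in (\ref{E:homfly}) shows that, in degree $p$, the functional $w_v$ is twice the coefficient of $N$ in $\varphi_N$.

Let $v'(K)$ be the coefficient of $x^{p-1}$ in $\Delta_K(e^x)$. This lies in $\mathbb Z_{(p)}$, because $\Delta_K$ has integer coefficients. Choose $M$ so large that $w_v$ and $w_{v'}$ both carry $M\Lambda$ into $p\mathbb Z_{(p)}$. Given a graph $G$, take $\beta_p$ and $y$ from Proposition \ref{P:galois}. Let $\beta$ be an ordinary braid with $Z(\beta)-Z(\beta_p)\in M\Lambda\otimes\mathbb Z_p$. For each cycle $\gamma$ we have $\cl_\gamma Z(\beta_p)=1+\xi_\gamma$, where $\xi_\gamma$ has the even degree $p-1$. By (\ref{E:plat}), $v(f_\beta(\gamma))$ is divisible by $p$. So $f_\beta$ is the first embedding.

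We claim that $\varphi_0(\cl_\gamma y)$ is a $p$-adic unit for every $\gamma$. Equation (\ref{E:homfly}) with $N=0$ reads
$$\Delta_K(e^x)=\frac{\sinh(x/2)}{x/2}\sum_d\varphi_0(Z(K)_d)\,x^d.$$
It follows that
$$w_{v'}(1+\xi_\gamma)=\frac1{2^{p-1}\,p!}+\varphi_0(\xi_\gamma).$$
This number differs from $v'(f_\beta(\gamma))$ by an element of $p\mathbb Z_p$, so it lies in $\mathbb Z_p$. Hence $p\,\varphi_0(\xi_\gamma)=\varphi_0(\cl_\gamma y)$ is a unit, as claimed.

Replace the coefficients of $y$ by integers congruent to them modulo $p$, and call the result $y_0$. Since $\varphi_0$ is integer-valued on diagrams, $\varphi_0(\cl_\gamma y_0)$ is prime to $p$. Let $y_1$ be obtained by inserting a bubble, that is, a circle with two trivalent vertices, into one leg of each tree in $y_0$. On a connected diagram with a trivalent vertex, a bubble multiplies $\varphi_N$ by $2N$, for a suitable orientation of its vertices \cite{CDM}. Thus
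$$w_v(\cl_\gamma y_1)=4\,\varphi_0(\cl_\gamma y_0),$$
which is prime to $p$ for every $\gamma$.

By the STU relation, $y_1$ is an integer combination of trees of degree $p$. Surgery on a simple tree clasper of degree $p$ changes $Z$ by the corresponding tree, with either sign as desired \cite[Appendix E]{Oh}. So there is a string link whose invariant is $1+y_1$. Insert it next to $\beta$ in the embedding $f_\beta$. This adds $w_v(\cl_\gamma y_1)$ to the value of $v$ on each cycle $\gamma$, and so gives the second embedding.

Finally, suppose that $p$ divides $m$ and $p\leq k$. Then $v$ is constant modulo $p$ on each $(k,m)$-congruence class of knots. For every graph, each such class is therefore missing from one of the two embeddings.
\end{proof}

\bigskip

\small

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, {\it On associators and the Grothendieck--Teichm\"uller group I}, Selecta Math. {\bf 4} (1998) 183--212.

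\bibitem{BH} P. Boavida de Brito and G. Horel, {\it Galois symmetries of knot spaces}, Compos. Math. {\bf 157} (2021) 997--1021.

\bibitem{CDM} S. Chmutov, S. Duzhin, J. Mostovoy, {\it Introduction to Vassiliev Knot Invariants}, Cambridge University Press (2012).

\bibitem{CG} J. Conway and C. Gordon, {\it Knots and links in spatial graphs}, J. Graph Theory {\bf 7} (1983) 445--453.

\bibitem{Dr} V. Drinfeld, {\it On quasitriangular quasi-Hopf algebras and a group closely connected with $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. {\bf 2} (1991) 829--860.

\bibitem{Fl} E. Flapan, {\it Intrinsic knotting and linking of complete graphs}, Algebr. Geom. Topol. {\bf 2} (2002) 371--380.

\bibitem{FH} E. Flapan and H. Howards, {\it Every graph has an embedding in $S^3$ containing no non-hyperbolic knot}, Proc. Amer. Math. Soc. {\bf 137} (2009) 4275--4285.

\bibitem{Fm} T. Fleming, {\it Intrinsically linked graphs with knotted components}, arXiv:0705.2026.

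\bibitem{Fu} H. Furusho, {\it Galois action on knots II: Proalgebraic string links and knots}, arXiv:1405.4575.

\bibitem{Ha} K. Habiro, {\it Claspers and finite type invariants of links}, Geom. Topol. {\bf 4} (2000) 1--83.

\bibitem{Ih} Y. Ihara, {\it On the embedding of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ into $\widehat{GT}$}, in The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. {\bf 200} (1994) 289--321.

\bibitem{Is} I. M. Isaacs, {\it Finite Group Theory}, Graduate Studies in Mathematics {\bf 92}, Amer. Math. Soc. (2008).

\bibitem{LM2} T. Q. T. Le and J. Murakami, {\it Kontsevich's integral for the Homfly polynomial and relations between values of multiple zeta functions}, Topology Appl. {\bf 62} (1995) 193--206.

\bibitem{LM} T. Q. T. Le and J. Murakami, {\it The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. {\bf 102} (1996) 41--64.

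\bibitem{Me} W. Menasco, {\it Closed incompressible surfaces in alternating knot and link complements}, Topology {\bf 23} (1984) 37--44.

\bibitem{Ne} S. Negami, {\it Ramsey theorems for knots, links and spatial graphs}, Trans. Amer. Math. Soc. {\bf 324} (1991) 527--541.

\bibitem{Oh} T. Ohtsuki, {\it Quantum Invariants}, Series on Knots and Everything {\bf 29}, World Scientific (2002).

\bibitem{St} T. Stanford, {\it Braid commutators and Vassiliev invariants}, Pacific J. Math. {\bf 174} (1996) 269--276.

\bibitem{TY} K. Taniyama and A. Yasuhara, {\it Realization of knots and links in a spatial graph}, Topology Appl. {\bf 112} (2001) 87--109.

\bibitem{Tu} C. Tuffley, {\it Intrinsic linking with linking numbers of specified divisibility}, arXiv:1702.03479.

\end{thebibliography}
\end{document}
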